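\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Texit}{T_{\mathrm{exit}}}

\begin{document}

\title[Smooth radial blow-up for CSS]{A short proof of smooth radial blow-up for the self-dual Chern--Simons--Schr\"odinger equation, with a corrected rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kwon, and Oh constructed a codimension one family of smooth radial data near the ground state of the self-dual Chern--Simons--Schr\"odinger equation whose solutions blow up in finite time. We give a short proof of their theorem, for a larger set of data and with one correction: the rate is $(T-t)/|\log(T-t)|$, not $(T-t)/|\log(T-t)|^{2}$. The discrepancy comes from a factor of two in their evaluation of a ratio of two explicit integrals.

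The proof uses no approximate solution. Two exact covariant energy identities bound the higher derivatives of the solution itself. A single almost conserved complex quantity then gives the rate, the limiting phase, and the unstable direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jackiw and Pi \cite{JP} coupled the planar cubic Schr\"odinger equation to a Chern--Simons gauge field. For one value of the coupling constant their model is self-dual and has explicit static solutions. The radial one is the \emph{ground state}
\[
Q(r)=\frac{\sqrt8}{1+r^{2}}.
\]
Its pseudoconformal transform blows up in finite time, but has infinite energy because $rQ\notin L^{2}$. Blow-up from smooth finite energy data near $Q$ is the main theorem of Kim, Kwon, and Oh \cite{KKO}. Their proof builds a system of three approximate profiles and controls the remainder at the $H^{3}$ level with logarithmic precision.

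We give a direct proof that needs neither the profiles nor this precision. It also shows that the power of the logarithm in \cite[Theorem 1.1]{KKO} has to be changed from two to one. \emph{What we prove is the corrected statement, not the printed one.} The correction is explained in Comment~1 below.

\subsection{The radial self-dual equation}

For radial fields in the Coulomb gauge, the equation is
\begin{equation}\label{CSS}\tag{CSS}
i\partial_{t}u+\Delta u-\frac{a^{2}}{r^{2}}u-A_{t}u+|u|^{2}u=0,
\end{equation}
where
\[
a=a[u]=-\frac12\int_{0}^{r}|u|^{2}r'dr',\qquad A_{t}=-\int_{r}^{\infty}a|u|^{2}\frac{dr'}{r'}.
\]
It is invariant under phase rotations and under $u\mapsto\lambda^{-1}u(t/\lambda^{2},r/\lambda)$. We use the covariant Cauchy--Riemann operators and their adjoints in $L^{2}(r\,dr)$,
\begin{align*}
\D_{u}&=\partial_{r}-\tfrac{a}{r},&\D_{u}^{*}&=-\partial_{r}-\tfrac{1+a}{r},\\
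A_{u}&=\partial_{r}-\tfrac{1+a}{r},&A_{u}^{*}&=-\partial_{r}-\tfrac{2+a}{r}.
\end{align*}
The \emph{covariant derivatives} of a radial function $u$ are
\begin{equation}\label{eq:uk}
u_{1}=\D_{u}u,\qquad u_{2}=A_{u}u_{1},\qquad u_{3}=A_{u}^{*}u_{2}.
\end{equation}
By self-duality the energy is a multiple of $\|u_{1}\|_{L^{2}}^{2}$, and $\D_{Q}Q=0$.

\subsection{Known results}

The only result on \eqref{CSS} used in our proof is the local theory, for which we refer to Lim \cite{Lim}.
\begin{quote}
(LWP) For $k\geq1$, radial data in $H^{k}(\mathbb R^{2})$ give a maximal radial solution $u\in C([0,T);H^{k})$. It depends continuously on the data on compact subintervals of $[0,T)$. If $T<\infty$, then $\|u(t)\|_{H^{1}}$ is unbounded. In particular, higher regularity persists.
\end{quote}

Solutions with less charge than $Q$ scatter \cite{LS}, and the threshold case is treated in \cite{LL}. For equivariance indices $m\geq1$, Kim and Kwon \cite{KK1,KK2} constructed blow-up at the rate $T-t$, and Kim \cite{Kim} proved that $H^{3}$ solutions admit no other rate. In the radial case, Kim, Kwon, and Oh proved after \cite{KKO} that every finite energy blow-up solution concentrates a single soliton \cite{KKOres}. In \cite{KKOrad} they constructed finite energy solutions with the rates $(T-t)^{\sigma}/|\log(T-t)|$ for all $\sigma>1$, and left open whether $\sigma=1$ occurs \cite[Remark 1.4]{KKOrad}. Theorem~\ref{thm:main} shows that it does. We know of no other proof of the theorem of \cite{KKO}.

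\subsection{Main results}

We use the initial profile of \cite{KKO}. Let $f$ be the smooth radial solution of $\Delta f+Q^{2}f=1$ with $f(0)=0$, that is,
\begin{equation}\label{eq:f}
yf'+\int_{0}^{y}Q^{2}f\,y'dy'=\frac{y^{2}}2,\qquad f(0)=0.
\end{equation}
Then $\rho=Qf$ is the generalized null mode of \cite{KK1,KKO}. Fix a smooth real cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, write $\chi_{B}=\chi(\cdot/B)$, and set
\[
P(y;b,\eta)=Q-\chi_{B_{1}}\Big(ib\frac{y^{2}}4Q+\eta\rho\Big),\qquad B_{1}=b^{-1/2}|\log b|.
\]

\begin{thm}[Finite-time blow-up]\label{thm:main}
There is $b^{*}>0$ such that the following holds. Let $\lambda_{0}>0$, $\gamma_{0}\in\mathbb R$, $b_{0}\in(0,b^{*})$, and let $\eps_{0}$ be radial with $\|\eps_{0}\|_{H^{3}}\leq b_{0}^{2}$. Then for some $\eta_{0}$ with $|\eta_{0}|<\frac{b_{0}}{2|\log b_{0}|}$, the solution of \eqref{CSS} with data
\begin{equation}\label{eq:data}
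u(0,r)=\frac{e^{i\gamma_{0}}}{\lambda_{0}}\big[P(\cdot;b_{0},\eta_{0})+\eps_{0}\big]\Big(\frac{r}{\lambda_{0}}\Big)
\end{equation}
blows up at a finite time $T$. Moreover, there are $\ell\in(0,\infty)$, $\gamma^{*}\in\mathbb R$, and a radial $u^{*}\in H^{1}$ such that
\[
u(t,r)-e^{i\gamma^{*}}\frac{|\log(T-t)|}{\ell(T-t)}\,Q\Big(\frac{|\log(T-t)|}{\ell(T-t)}\,r\Big)\to u^{*}\quad\text{in }L^{2}\text{ as }t\to T.
\]
\end{thm}

\begin{cor}[Blow-up in infinite time]\label{cor}
There are a solution $u$ of \eqref{CSS} with smooth compactly supported data and a function $u^{*}\in L^{2}$ such that
\[
u(t,r)-(\log t)\,Q((\log t)r)-e^{it\Delta}u^{*}\to0\quad\text{in }L^{2}\text{ as }t\to\infty.
\]
\end{cor}

\subsubsection*{Comments on Theorem~\ref{thm:main}}
\

1. \emph{The power of the logarithm.} Let $J=yQ$ and $\Lambda=1+y\partial_{y}$. The rate in \cite{KKO} comes from the laws $\lambda_{s}/\lambda=-b$ and $b_{s}+b^{2}+c_{b}b^{2}=0$, where $ds=dt/\lambda^{2}$ and
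\[
c_{b}=\frac{\int_{0}^{\infty}J\,\Lambda J\,y\,dy}{\int_{0}^{\infty}\chi_{b^{-1/2}}J^{2}\,y\,dy}.
\]
If $c_{b}\approx k/|\log b|$, these laws give $\lambda\sim(T-t)/|\log(T-t)|^{k}$. In \cite[Section 4.1 and Lemma 4.3]{KKO} the ratio is evaluated with $k=2$. But $y^{2}J^{2}\to8$ at infinity. So the numerator is $\frac12\int_{0}^{\infty}(y^{2}J^{2})'dy=4$ and the denominator is $8\log(b^{-1/2})+O(1)$, which gives
\[
c_{b}=\frac{1}{|\log b|}+O\Big(\frac1{|\log b|^{2}}\Big).
\]
Each of the two integrals is in fact recorded correctly in \cite[Section 4.1 and Lemma 5.1]{KKO}.

Our proof does not rely on this formal computation. Remark~\ref{rem:KKO} shows that the trapped solutions of \cite{KKO} themselves have the rate in Theorem~\ref{thm:main}, so the printed asymptotics are false for them. Like \cite{KKO}, we say nothing about the later behavior of solutions that leave the trapped regime.

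2. \emph{The set of data.} In \cite{KKO}, $\eps_{0}$ satisfies $\|\eps_{0}\|_{H^{3}}<b_{0}^{3}$ and four orthogonality conditions. Theorem~\ref{thm:main} covers all such data, with the same interval for $\eta_{0}$. Apart from the exponent, the conclusions are the same.

\subsection{Strategy of the proof}

We define the scale $\lambda$ as the radius that encloses half the charge of $Q$, and the phase $\gamma$ as the argument of $u$ at that radius. Let $w,w_{1},w_{2},w_{3}$ be the rescaled versions of $u,u_{1},u_{2},u_{3}$, and put $L=|\log\lambda|$ and $\mu=\lambda/L$.

1. \emph{Fixed time.} The function $1+a[w]$ solves a Riccati equation with an error controlled by the energy. This gives $w\approx Q$ and $w_{1}\approx-\frac i2(b-i\eta)J$ for some real $b,\eta$. We work in the regime $b\sim\mu$, $|\eta|\lesssim\mu/L$.

2. \emph{A rough third order bound.} An exact identity for $\frac12\|u_{3}\|^{2}-\Re\int\bar u_{2}\bar uu_{1}^{2}$ gives $\|w_{3}\|\lesssim\mu^{2}$. We need no logarithmic gain here, so no profile has to be subtracted.

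3. \emph{A logarithmic gain at second order.} The quantity $\frac12\|u_{2}\|^{2}+b^{2}\eta/\lambda^{4}$ is conserved to leading order. Hence $w_{2}$ inherits the smallness of $\eta$, namely $\|w_{2}\|^{2}\lesssim\mu^{3}/L$.

4. \emph{An almost conserved quantity.} Let $p$ be the pairing of $u_{1}$ with the rescaled resonance $J$, cut off at $r=\sqrt{\lambda L}$. In $\partial_{t}p$, the effects of the shrinking soliton and of the shrinking cutoff cancel. The gain in Step~3 makes the remaining terms integrable. Since $p\approx-L\,\partial_{t}(\lambda e^{i\gamma})$, the rate and the limiting phase follow. We choose $\eta_{0}$ by shooting on the argument of $e^{-i\gamma}p$.

Several ingredients come from earlier work.
\begin{itemize}
\item The variables $u_{1},u_{2}$ and their equations are due to \cite{KK2,KKO}. The outer scheme (bootstrap, connectedness, convergence of the radiation) and the deduction of the corollary follow \cite{KKO} and \cite{MRR}.
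\item The sign used in Step~2 is the repulsivity found in \cite{RS}. Corrected energies exploiting it appear, for remainders, in \cite{RR,MRR,KKO,Kim}. For an integrable model, Jeong and Kim \cite{JK} bound nonlinear derivatives of the whole solution through conservation laws.
\item Testing against a truncated resonance is used in \cite{MRR,KKO}, and at the self-similar scale in \cite{JLR,KKOrad}.
\item Step~1 is an elementary version of the nonlinear coercivity in \cite{KKOres}. Fixing parameters by point values, and the quantity $N$ in Lemma~\ref{lem:coer}, have analogues for Schr\"odinger maps \cite{BT}.
\end{itemize}
The new points are the exact identity in Step~2, the gain in Step~3, and the cancellation in Step~4. Together they replace the modified profiles, Green's functions, and adapted function spaces of \cite{KKO}.

\subsection{Notation}

An integral without limits is $\int g=\int_{0}^{\infty}g\,r\,dr$, and $\|g\|^{2}=\int|g|^{2}$. We write $\|g\|_{\infty}$ for the supremum norm, $\langle y\rangle=(1+y^{2})^{1/2}$, and $Q_{\lambda}=\lambda^{-1}Q(\cdot/\lambda)$. Constants in $\lesssim$, $\sim$, and $O(\cdot)$ depend only on $\chi$. The following formulas for $Q$ and $J=yQ$ are immediate:
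\begin{equation}\label{eq:Q}
\begin{gathered}
\|Q\|^{2}=4,\qquad 2+a[Q]=\frac{2}{1+y^{2}},\qquad A_{Q}J=0,\qquad \Lambda J=(2+a[Q])J,\\
A_{Q}\Lambda J=-\frac12QJ^{2},\qquad\int J\Lambda J=4,\qquad\int\chi_{B}J^{2}=8\log B+O(1)\quad(B\geq1).
\end{gathered}
\end{equation}

\subsection*{Organization of the paper}

Section~\ref{sec:id} contains the exact identities and Section~\ref{sec:coer} the fixed-time estimates. Section~\ref{sec:data} treats the initial data. Section~\ref{sec:trap} proves the main results.

\section{Covariant conjugation and energy identities}\label{sec:id}

We first comment on regularity. On functions $e^{im\theta}g(r)$ with $m=0,1$, the operators $\D_{u}$ and $A_{u}$ are the radial parts of $\partial_{1}+i\partial_{2}-\mathcal A$, where $\mathcal A=e^{i\theta}a/r$. The components of $\nabla\mathcal A$ are combinations of double Riesz transforms of $|u|^{2}$, so
\[
\|\mathcal A\|_{\infty}+\|\nabla\mathcal A\|_{H^{k}}\leq C_{k}\|u\|_{H^{k}}^{2}\qquad(k\geq2).
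\]
Hence $u\mapsto e^{i\theta}u_{1},\,e^{2i\theta}u_{2},\,e^{i\theta}u_{3}$ are Lipschitz from bounded sets of radial $H^{3}$ functions into $H^{2}$, $H^{1}$, $L^{2}$, respectively. Note that $\|u_{1}/r\|\lesssim\|e^{i\theta}u_{1}\|_{H^{1}}$. By (LWP), it suffices to prove the identities below for $H^{\infty}$ solutions, since their time-integrated forms pass to the limit in $H^{3}$.

Set
\[
V=\int_{r}^{\infty}\Re(\bar uu_{1})\,dr',\qquad\T=i\partial_{t}-V.
\]

\begin{prop}[Conjugated equations; cf.\ \cite{KK2,KKO}]
Every $H^{3}$ solution of \eqref{CSS} satisfies $\partial_{t}a=r\Im(\bar uu_{1})$ and
\begin{equation}\label{eq:conj}
\T u=-u_{2}-\frac{2(1+a)}{r}u_{1},\qquad\T u_{1}=u_{3},\qquad\T u_{2}=A_{u}u_{3}-\bar uu_{1}^{2}.
\end{equation}
\end{prop}

\begin{proof}
Since $\partial_{r}a=-\frac r2|u|^{2}$, we have
\begin{equation}\label{eq:fact}
\begin{gathered}
\D_{u}^{*}\D_{u}=-\Delta+\frac{a^{2}}{r^{2}}-\frac{|u|^{2}}2,\qquad\D_{u}\D_{u}^{*}=A_{u}^{*}A_{u}+|u|^{2},\\
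A_{u}A_{u}^{*}=-\Delta+\frac{(2+a)^{2}}{r^{2}}+\frac{|u|^{2}}2.
\end{gathered}
\end{equation}
Differentiating in $r$ shows that $V=A_{t}-\frac12|u|^{2}$. So \eqref{CSS} reads $\T u=\D_{u}^{*}u_{1}$, which is the first equation. It implies $r\partial_{t}|u|^{2}=-2\partial_{r}(r\Im(\bar uu_{1}))$, and hence the formula for $\partial_{t}a$. This formula and $\partial_{r}V=-\Re(\bar uu_{1})$ give
\begin{equation}\label{eq:comm}
[\T,\D_{u}]=[\T,A_{u}]=-\bar uu_{1},\qquad[\T,A_{u}^{*}]=u\bar u_{1}.
\end{equation}
Thus $\T u_{1}=\D_{u}\D_{u}^{*}u_{1}-|u|^{2}u_{1}=u_{3}$. Applying $A_{u}$ gives the last equation.
\end{proof}

\begin{prop}[Energy identities]
For an $H^{3}$ solution, $\|u\|$ and $\|u_{1}\|$ are conserved, and
\begin{equation}\label{eq:E2}
\frac12\frac{d}{dt}\|u_{2}\|^{2}=-\Im\int\bar u_{2}\bar uu_{1}^{2}.
\end{equation}
The functional $\cH=\frac12\|u_{3}\|^{2}-\Re\int\bar u_{2}\bar uu_{1}^{2}$ satisfies
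\begin{equation}\label{eq:E3}
\frac{d\cH}{dt}=3\Im\int\bar u_{3}u\bar u_{1}u_{2}-\Im\int\bar u_{2}u_{1}^{2}\Big(\bar u_{2}+\frac{2(1+a)}{r}\bar u_{1}\Big).
\end{equation}
\end{prop}

\begin{proof}
As $V$ is real, $\frac{d}{dt}\Re\int\bar gh=\Im\int(\bar g\,\T h+\bar h\,\T g)$. The conservation laws and \eqref{eq:E2} follow, because $\D_{u}^{*}\D_{u}$, $A_{u}^{*}A_{u}$, and $A_{u}A_{u}^{*}$ are symmetric.

Let $F=\bar uu_{1}^{2}$ and $X=\Im\int\bar u_{3}u\bar u_{1}u_{2}$. By \eqref{eq:comm}, $\T u_{3}=A_{u}^{*}\T u_{2}+u\bar u_{1}u_{2}$. Since $A_{u}u_{3}=\T u_{2}+F$,
\[
\frac12\frac{d}{dt}\|u_{3}\|^{2}=\Im\int\bar F\,\T u_{2}+X,\qquad\text{so}\qquad\frac{d\cH}{dt}=X-\Im\int\bar u_{2}\T F.
\]
Finally $\T F=2\bar uu_{1}u_{3}-\overline{\T u}\,u_{1}^{2}$. The first term contributes $2X$. By \eqref{eq:conj}, the second gives the last integral in \eqref{eq:E3}.
\end{proof}

\section{Coercivity near the ground state}\label{sec:coer}

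For a radial $w\in H^{3}$, define $w_{1},w_{2},w_{3}$ by \eqref{eq:uk}, and set
\begin{equation}\label{eq:dec}
\begin{gathered}
\alpha=a[w]-a[Q],\qquad\eps=w-Q,\\
\bb=b-i\eta=\frac i2\int(\Lambda J)w_{1},\qquad\xi=w_{1}+\frac i2\bb J,
\end{gathered}
\end{equation}
with $b,\eta$ real. By \eqref{eq:Q}, $\int(\Lambda J)\xi=0$.

\begin{lem}[Nonlinear coercivity]\label{lem:coer}
Suppose that $\|w\|^{2}\leq5$, $a[w](1)=-1$, $w(1)\geq0$, and $\|w_{1}\|+\|w_{2}\|\leq\nu$ with $\nu$ sufficiently small. Then
\begin{gather}
|\alpha|\lesssim\nu(y^{1/2}+y),\qquad\|\alpha Q\|\lesssim\nu^{3/4},\label{eq:c1}\\
\|\xi\|_{\infty}+\|\xi/y\|\lesssim\|w_{2}\|+\nu^{7/4},\label{eq:c2}\\
\|\eps\|_{\infty}+\|\eps/\langle y\rangle\|+\|\partial_{y}\eps\|\lesssim\nu,\label{eq:c3}\\
|w_{2}|\lesssim\|w_{3}\|\sqrt{\log(2+y)}.\label{eq:c4}
\end{gather}
\end{lem}

\begin{proof}
Write $a=a[w]$ and $m=1+a$. The function $m$ is bounded, nonincreasing, and vanishes at $y=1$. For $Q$ it equals $m_{Q}=\frac{1-y^{2}}{1+y^{2}}=yJ'/J$.

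\textbf{Step 1:} \emph{The connection.} Let $N=m^{2}+\frac12y^{2}|w|^{2}$. Then $N(0)=1$ and $N'=y^{2}\Re(\bar ww_{1})$, so
\begin{equation}\label{eq:N}
|N-1|\leq y\|w\|\|w_{1}\|\lesssim\nu y.
\end{equation}
We have $ym'=m^{2}-N$ and $ym_{Q}'=m_{Q}^{2}-1$. Subtracting,
\[
y\alpha'=(m+m_{Q})\alpha+1-N,\qquad\alpha(1)=0.
\]
For $y'$ between $1$ and $y$, the sign of $m$ gives
\[
k(y,y'):=\exp\int_{y'}^{y}m(\sigma)\frac{d\sigma}\sigma\leq1.
\]
Therefore
\[
|\alpha(y)|\lesssim\nu J(y)\Big|\int_{1}^{y}\frac{dy'}{J(y')}\Big|\lesssim\nu(y^{1/2}+y).
\]
Since $\alpha$ is also bounded, $|\alpha|\lesssim(\nu\langle y\rangle)^{3/4}$. This proves \eqref{eq:c1}.

\textbf{Step 2:} \emph{The first derivative.} By Step~1 and monotonicity, $m\geq\frac12$ on $(0,\frac12]$ and $m\leq-\frac12$ on $[2,\infty)$. So $k(y,y')\lesssim\min(y/y',y'/y)^{1/2}$ for $y'$ between $1$ and $y$. If $g(1)=0$, then $g(y)=\int_{1}^{y}k(y,y')A_{w}g(y')\,dy'$, and Young's inequality in the variable $\log y$ gives
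\[
\|g\|_{\infty}+\|g/y\|\lesssim\|A_{w}g\|.
\]
Take $g=w_{1}-cJ$ with $c=w_{1}(1)/J(1)$. Then $A_{w}g=w_{2}+c\alpha Q$, so
\[
\|g\|_{\infty}+\|g/y\|\lesssim\|w_{2}\|+|c|\nu^{3/4}.
\]
Taking the $L^{2}$ norm of $cJ=w_{1}-g$ on $[1,2]$ gives $|c|\lesssim\nu+|c|\nu^{3/4}$. Hence $|c|\lesssim\nu$ and $\|w_{1}\|_{\infty}\lesssim\nu$. Pairing $\xi=g+(c+\frac i2\bb)J$ with the integrable function $\Lambda J$ gives $|c+\frac i2\bb|\lesssim\|g\|_{\infty}$. This proves \eqref{eq:c2}.

\textbf{Step 3:} \emph{The function itself.} At $y=1$, \eqref{eq:N} says $w(1)^{2}=2+O(\nu)$. As $Q(1)=\sqrt2$, we get $|\eps(1)|\lesssim\nu$. Next,
\[
\eps'-\frac ay\eps=h:=w_{1}+\frac{\alpha Q}{y},\qquad\|h\|+\int_{0}^{1}|h|\,dy\lesssim\nu.
\]
On $(0,1]$ we have $|a|\lesssim y^{1/2}$, so $|\eps|\lesssim\nu$ by Gronwall's inequality. On $[1,\infty)$ we have $a\leq-1$, so
\[
|\eps(y)|\leq\frac1y\Big(|\eps(1)|+\int_{1}^{y}|h|\,y'dy'\Big).
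\]
The Cauchy--Schwarz and Hardy inequalities now bound the first two norms in \eqref{eq:c3}. The equation for $\eps$ bounds the third.

\textbf{Step 4:} \emph{The second derivative.} By \eqref{eq:fact},
\[
\|\partial_{y}w_{2}\|^{2}+\|(2+a)w_{2}/y\|^{2}\leq\|w_{3}\|^{2}.
\]
Since $2+a\geq1$ on $(0,1]$, we have $|w_{2}|^{2}\leq2\int_{0}^{1}|w_{2}||\partial_{y}w_{2}|\,dy\lesssim\|w_{3}\|^{2}$ there. For $y\geq1$, use $|w_{2}(y)-w_{2}(1)|\leq\|\partial_{y}w_{2}\|\sqrt{\log y}$.
\end{proof}

\section{The initial data}\label{sec:data}

\begin{lem}[Size of the data]\label{lem:data}
Let $b_{0}>0$ be small, $|\eta_{0}|\leq b_{0}$, and $\|\eps_{0}\|_{H^{3}}\leq b_{0}^{2}$. Put $U=P(\cdot;b_{0},\eta_{0})+\eps_{0}$ and $\bb_{0}=b_{0}-i\eta_{0}$. Then
\begin{gather*}
\|U-Q\|_{\infty}\lesssim b_{0},\qquad\|U-Q\|\lesssim b_{0}^{1/2}|\log b_{0}|,\qquad\int\langle y\rangle^{-3}\big|U_{1}+\tfrac i2\bb_{0}J\big|\lesssim b_{0}^{2},\\
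\|U_{1}\|\lesssim b_{0}|\log b_{0}|^{1/2},\qquad\|U_{2}\|\lesssim b_{0}^{3/2}|\log b_{0}|^{-1},\qquad\|U_{3}\|\lesssim b_{0}^{2}.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{eq:f}, $f(y)=\frac{y^{2}}4-\int_{0}^{y}\log(y/y')Q^{2}f\,y'dy'$. Since $(y'/y)^{2}\log(y/y')\leq1$, Gronwall's inequality bounds $f/y^{2}$. Then \eqref{eq:f} gives $(y\partial_{y})^{j}f=O(y^{2})$ for each $j$.

Write $P=Q(1+h)$ with $h=-\chi_{B_{1}}(ib_{0}y^{2}/4+\eta_{0}f)$. Then $|Qh|\lesssim b_{0}\mathbf 1_{y\leq2B_{1}}$, which gives the first two bounds. Likewise $\|P\|_{H^{3}}\lesssim1$. By the Lipschitz property in Section~\ref{sec:id}, $\eps_{0}$ changes each $U_{j}$ by $O(b_{0}^{2})$ in $L^{2}$. We may therefore assume $U=P$. With $\alpha=a[P]-a[Q]$,
\begin{equation}\label{eq:U1}
\alpha=-\int_{0}^{y}Q^{2}\big(\Re h+\tfrac12|h|^{2}\big)y'dy',\qquad U_{1}=Qh'-\frac\alpha yQ(1+h).
\end{equation}
Let $e=U_{1}+\frac i2\bb_{0}J$, so that $U_{2}=A_{P}e+\frac i2\bb_{0}\alpha Q$. For $y\leq B_{1}$ the terms of $e$ that are linear in $(b_{0},\eta_{0})$ cancel by \eqref{eq:f}, and
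\[
e=\frac{Q}{2y}\int_{0}^{y}|Qh|^{2}y'dy'-\frac\alpha yQh.
\]

On $y\leq1$, the functions $\alpha/y^{2}$ and $e/y$ are smooth and radial, of sizes $O(b_{0})$ and $O(b_{0}^{2})$ together with their derivatives. So $e,U_{2},U_{3}=O(b_{0}^{2})$ there.

On $y\geq1$, each of the following bounds persists under applications of $y\partial_{y}$. From \eqref{eq:U1} and $b_{0}B_{1}^{3/2}\leq1$ we get $|\alpha|\lesssim b_{0}\min(y,B_{1})^{1/2}$. Hence
\begin{align*}
&|e|+y|U_{2}|+y^{2}|U_{3}|\lesssim b_{0}^{2}y^{-1/2}&&\text{for }1\leq y\leq B_{1},\\
&|U_{1}|+y|U_{2}|+y^{2}|U_{3}|\lesssim b_{0}B_{1}y^{-2}&&\text{for }y\geq B_{1},
\end{align*}
where the second line comes directly from \eqref{eq:U1}. Integrating these bounds proves the lemma.
\end{proof}

\section{Trapped solutions}\label{sec:trap}

Let $u$ be the solution with data \eqref{eq:data}, where $|\eta_{0}|\leq\frac{b_{0}}{2|\log b_{0}|}$, and let $[0,T)$ be its lifespan. The symmetries preserve the conclusion of Theorem~\ref{thm:main}, so we may assume
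\[
\gamma_{0}=0,\qquad\lambda_{0}<1,\qquad\lambda_{0}/|\log\lambda_{0}|=b_{0}.
\]
We will fix a large constant $K$ and then take $b^{*}$ small depending on $K$. Implicit constants never depend on $K$. Unless stated otherwise, $o(1)$ refers to $b^{*}\to0$.

\subsection{Decomposition}

By Lemma~\ref{lem:data} and the conservation laws,
\begin{equation}\label{eq:cons}
3\leq\|u\|^{2}\leq5,\qquad\|u_{1}\|=\lambda_{0}^{-1}\|U_{1}\|\leq1.
\end{equation}
Let $\lambda(t)$ be the least radius with $a(t,\lambda)=-1$, and choose $\gamma(t)$ with $e^{-i\gamma}u(t,\lambda)\geq0$. Where $u(t,\lambda)\neq0$, the implicit function theorem shows that $\lambda$ and $\gamma$ are $C^{1}$ in $t$ and continuous in the data. Here we use that $u\in C_{t}H^{3}\cap C_{t}^{1}H^{1}$ is radial, hence $C^{1}$ in $(t,r)$ for $r>0$. Set
\[
\frac{ds}{dt}=\frac1{\lambda^{2}},\quad s(0)=0,\qquad w(s,y)=\lambda e^{-i\gamma}u(t,\lambda y).
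\]
Then $w_{j}=\lambda^{j+1}e^{-i\gamma}u_{j}(t,\lambda y)$ and $\|w_{j}\|=\lambda^{j}\|u_{j}\|$. Define $\alpha,\eps,\bb,\xi$ by \eqref{eq:dec}, and let
\begin{gather*}
L=|\log\lambda|,\qquad\mu=\lambda/L,\qquad B=\mu^{-1/2},\\
p=\frac{ie^{i\gamma}}{2\lambda}\int\chi_{B}Jw_{1},\qquad\Theta=L\arg(e^{-i\gamma}p),
\end{gather*}
with the principal value of the argument.

\subsection{The trapped regime and reduction of Theorem~\ref{thm:main}}

The bootstrap hypotheses are
\begin{gather}
\lambda<2\lambda_{0},\qquad\|w_{2}\|<K\mu^{3/2}L^{-1/2},\qquad\|w_{3}\|<K\mu^{2},\label{eq:B1}\\
\tfrac12<|p|<2,\qquad|\Theta|<2.\label{eq:B2}
\end{gather}
By \eqref{eq:cons}, $\|w_{1}\|\leq\lambda$. So under \eqref{eq:B1}, Lemma~\ref{lem:coer} applies with $\nu=2\lambda$ and gives
\begin{equation}\label{eq:bounds}
\begin{gathered}
|\alpha|\lesssim\lambda\langle y\rangle,\qquad\|\alpha Q\|\lesssim\lambda^{3/4},\qquad\|\eps\|_{\infty}+\|\eps/\langle y\rangle\|+\|\partial_{y}\eps\|\lesssim\lambda,\\
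\|\xi\|_{\infty}+\|\xi/y\|+\|w_{2}\|\lesssim K\mu^{3/2}L^{-1/2}\leq\mu^{3/2},\\
|w_{2}|\lesssim K\mu^{2}\sqrt{\log(2+y)}.
\end{gathered}
\end{equation}
In particular $w(1)\geq1$, so the parameters are $C^{1}$.

Insert $w_{1}=-\frac i2\bb J+\xi$ in the definition of $p$. Since $\int|\chi_{B}J\xi|\lesssim B\|\xi/y\|$, we obtain
\begin{equation}\label{eq:pb}
e^{-i\gamma}p=\kappa\frac{\bb}{\mu}+O(KL^{-3/2}),\qquad\kappa=\frac1{4L}\int\chi_{B}J^{2}=1+O\Big(\frac{\log L}{L}\Big).
\end{equation}
The factor $\kappa$ is real. So if \eqref{eq:B2} also holds, then
\begin{equation}\label{eq:beta}
b\sim\mu,\qquad\eta=-\frac{b\Theta}{L}+O(K\mu L^{-3/2}),\qquad|\eta|\lesssim\frac\mu L,\qquad\|w_{1}\|_{\infty}\lesssim\mu.
\end{equation}

We check the hypotheses at $t=0$. By Lemma~\ref{lem:data}, $\lambda(0)/\lambda_{0}=1+O(b_{0})$ and $\gamma(0)=O(b_{0})$. Hence $\mu(0)=b_{0}+O(b_{0}^{2})$ and $L(0)=(1+o(1))|\log b_{0}|$. The same lemma then gives
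\begin{equation}\label{eq:init}
\bb=\bb_{0}+O(b_{0}^{2}),\qquad\|w_{2}\|\lesssim\mu^{3/2}L^{-1},\qquad\|w_{3}\|\lesssim\mu^{2}\qquad\text{at }t=0.
\end{equation}
So \eqref{eq:B1} holds initially if $K$ is large. So does \eqref{eq:B2}, because by \eqref{eq:pb}
\begin{equation}\label{eq:init2}
|p(0)|=1+o(1),\qquad\Theta(0)=-\frac{\eta_{0}|\log b_{0}|}{b_{0}}+o(1).
\end{equation}
Let $\Texit\in(0,T]$ be maximal such that \eqref{eq:B1} and \eqref{eq:B2} hold on $[0,\Texit)$. We call $u$ \emph{trapped} if $\Texit=T$.

\begin{prop}[Bootstrap]\label{prop:boot}
If $\Texit<T$, then $|\Theta(t)|\to2$ as $t\to\Texit$.
\end{prop}

\begin{prop}[Unstable direction]\label{prop:out}
On $[0,\Texit)$, we have $\partial_{s}|\Theta|>0$ whenever $|\Theta|\geq\frac14$.
\end{prop}

\begin{prop}[Asymptotics]\label{prop:sharp}
Every trapped solution satisfies the conclusions of Theorem~\ref{thm:main}.
\end{prop}

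\begin{proof}[Proof of Theorem~\ref{thm:main} from these propositions]
Let $\mathcal I$ be the interval $|\eta_{0}|\leq\frac{b_{0}}{3|\log b_{0}|}$. Let $\mathcal I_{\pm}$ consist of those $\eta_{0}\in\mathcal I$ for which $\pm\Theta(t)>\frac14$ at some $t\in[0,\Texit)$. These sets are open in $\mathcal I$ by continuous dependence, and disjoint by Proposition~\ref{prop:out}. By \eqref{eq:init2}, each contains an endpoint of $\mathcal I$. As $\mathcal I$ is connected, some $\eta_{0}\in\mathcal I$ belongs to neither. Its solution is trapped by Proposition~\ref{prop:boot}, and Proposition~\ref{prop:sharp} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply the theorem with $\eps_{0}=-(1-\chi_{R})Q$ and $R$ large, so that the data are smooth and compactly supported. After using the symmetries, we have a solution $v$ with
\[
v(t)-Q_{|t|/|\log|t||}-e^{it\Delta}v^{*}\to0\quad\text{in }L^{2}\text{ as }t\to0^{-}.
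\]
The pseudoconformal transform $v\mapsto t^{-1}e^{ir^{2}/4t}v(-1/t,r/t)$ preserves \eqref{CSS}, the free equation, and the $L^{2}$ norm. It sends the soliton term to $e^{ir^{2}/4t}Q_{1/\log t}$. The factor $e^{ir^{2}/4t}$ can be dropped as $t\to\infty$, by rescaling and dominated convergence.
\end{proof}

In the next three subsections we work on $[0,\Texit)$ and use \eqref{eq:bounds} and \eqref{eq:beta} freely.

\subsection{Modulation estimates}

Put
\[
W=\lambda^{2}V(t,\lambda y)=\int_{y}^{\infty}\Re(\bar ww_{1})\,dy',\qquad I=\int QJ^{2}w_{2}=O(K\mu^{2}).
\]

\begin{lem}[Modulation equations]
We have
\begin{gather}
\big\|W+\eta(2+a[Q])\big\|_{\infty}+\Big|\frac{\lambda_{s}}\lambda+b\Big|+|\gamma_{s}-\eta|\lesssim\mu^{3/2},\label{eq:mod1}\\
|b_{s}|\lesssim K\mu^{2},\qquad\eta_{s}=\tfrac14\Im I+O(\mu^{2}/L).\label{eq:mod2}
\end{gather}
In particular, $L_{s}=-\lambda_{s}/\lambda\sim\mu$.
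\end{lem}

\begin{proof}
Write
\begin{equation}\label{eq:ww1}
\bar ww_{1}=-\tfrac i2\bb\,yQ^{2}+Q\xi+\bar\eps w_{1}.
\end{equation}
The first term contributes $-\eta(2+a[Q])$ to $W$. The other two contribute at most a constant times
\[
\|\xi\|_{\infty}+\|\eps\|_{\infty}\|w_{1}\|_{\infty}+\|\eps/\langle y\rangle\|\,\|w_{1}\|\lesssim\mu^{3/2}.
\]

At $r=\lambda$ we have $1+a=0$, so $\partial_{t}u=iu_{2}-iVu$ there by \eqref{eq:conj}. Differentiating $a(t,\lambda)=-1$ and $\gamma=\arg u(t,\lambda)$ therefore gives
\[
\frac{\lambda_{s}}\lambda=\frac{2\Im w_{1}}{w},\qquad\gamma_{s}=-W+\frac{\Re w_{2}}{w}+\frac{\lambda_{s}}{\lambda}\frac{\Im w_{1}}{w}\qquad\text{at }y=1.
\]
At that point $w=\sqrt2+O(\lambda)$, $J=\sqrt2$, $2+a[Q]=1$, and $w_{2}=O(K\mu^{2})$. This proves \eqref{eq:mod1}.

The equation $\T u_{1}=u_{3}$ becomes
\[
\partial_{s}w_{1}=\frac{\lambda_{s}}\lambda(2+y\partial_{y})w_{1}-i(\gamma_{s}+W)w_{1}-iA_{w}^{*}w_{2}.
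\]
Multiply by $\frac i2\Lambda J$ and integrate by parts:
\[
\bb_{s}=-\frac i2\frac{\lambda_{s}}\lambda\int(y\partial_{y}\Lambda J)w_{1}+\frac12\int(\Lambda J)(\gamma_{s}+W)w_{1}+\frac12\int(A_{w}\Lambda J)w_{2}.
\]
Both $\Lambda J$ and $y\partial_{y}\Lambda J$ are $O(y\langle y\rangle^{-4})$. So the first term is $c\,b\,\bb+O(\mu^{5/2})$ with a real constant $c$, and the second is $O(\mu^{2}/L)$. Since $A_{w}\Lambda J=-\frac12QJ^{2}-\frac\alpha y\Lambda J$, the third is $-\frac14I+O(K\lambda\mu^{2})$. Taking real and imaginary parts gives \eqref{eq:mod2}.
\end{proof}

\subsection{Energy estimates}

\begin{lem}[Improved bounds]\label{lem:energy}
We have $\|w_{3}\|^{2}\lesssim K\mu^{4}$ and $\|w_{2}\|^{2}\lesssim K\mu^{3}/L$.
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{Preliminaries.} The weights
\[
G_{3}=\frac{\mu^{4}}{\lambda^{6}}=\frac1{\lambda^{2}L^{4}},\qquad G_{2}=\frac{\mu^{3}}{L\lambda^{4}}=\frac1{\lambda L^{4}}
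\]
satisfy $\partial_{s}G_{j}\gtrsim\mu G_{j}$, because $L_{s}\sim\mu$. Hence
\begin{equation}\label{eq:G}
G_{j}(0)+\int_{0}^{s}\mu G_{j}\,ds'\lesssim G_{j}(s).
\end{equation}
Next,
\[
\bar ww_{1}^{2}=-\tfrac14\bb^{2}QJ^{2}-i\bb QJ\xi+Q\xi^{2}+\bar\eps w_{1}^{2}.
\]
When paired with $w_{2}$, the last three terms are bounded by constants times $K\mu^{3}\|\xi\|_{\infty}$, $\|\xi\|_{\infty}^{2}\|w_{2}\|$, and $\|\eps\|_{\infty}\|w_{1}\|_{\infty}\|w_{1}\|\|w_{2}\|$. Therefore
\begin{equation}\label{eq:cubic}
\int\bar w_{2}\bar ww_{1}^{2}=-\tfrac14\bb^{2}\bar I+O(L^{2}\mu^{9/2})=-\tfrac14b^{2}\bar I+O(K\mu^{4}/L).
\end{equation}
In particular,
\begin{equation}\label{eq:Hw3}
\lambda^{6}\cH=\tfrac12\|w_{3}\|^{2}+O(K\mu^{4}).
\end{equation}

\textbf{Step 2:} \emph{Third order.} After rescaling, \eqref{eq:E3} gives
\begin{equation}\label{eq:Hs}
\lambda^{6}\cH_{s}=3\Im\int\bar w_{3}w\bar w_{1}w_{2}+O\Big(\int|w_{1}|^{2}|w_{2}|^{2}+\int\frac{|w_{1}|^{3}}{y}|w_{2}|\Big).
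\end{equation}
The two error integrals are bounded by a constant times
\[
\mu^{2}\|w_{2}\|^{2}+\mu^{3}\int\frac{J^{3}}{y}|w_{2}|+\|\xi\|_{\infty}^{2}\|\xi/y\|\|w_{2}\|\lesssim K\mu^{5}.
\]
By \eqref{eq:ww1},
\begin{align*}
\big\|(w\bar w_{1}-\tfrac i2byQ^{2})w_{2}\big\|&\lesssim(|\eta|+\|\xi\|_{\infty})\|Qw_{2}\|+\|\eps\|_{\infty}\|w_{1}\|_{\infty}\|w_{2}\|\\
&\lesssim K\mu^{3}/L.
\end{align*}
So the main term of \eqref{eq:Hs} equals $\frac32b\Re\int\bar w_{3}\,yQ^{2}w_{2}+O(K^{2}\mu^{5}/L)$. Insert $w_{3}=-\partial_{y}w_{2}-\frac{2+a[w]}{y}w_{2}$ and integrate by parts, using $(y^{2}Q^{2})'=2(1+a[Q])yQ^{2}$. This yields the repulsivity estimate
\[
\Re\int\bar w_{3}\,yQ^{2}w_{2}=-\int(1+\alpha)Q^{2}|w_{2}|^{2}\leq\int|\alpha|Q^{2}|w_{2}|^{2}\lesssim K^{2}\lambda\mu^{4}.
\]
As $b>0$, we conclude that $\cH_{s}\leq CK\mu G_{3}$. By \eqref{eq:init} and \eqref{eq:Hw3}, $\cH(0)\leq CKG_{3}(0)$. So $\cH\leq CKG_{3}$ by \eqref{eq:G}, and \eqref{eq:Hw3} gives $\|w_{3}\|^{2}\lesssim K\mu^{4}$.

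\textbf{Step 3:} \emph{Second order.} By \eqref{eq:E2}, \eqref{eq:cubic}, and \eqref{eq:mod2},
\[
\tfrac12\lambda^{4}\partial_{s}\|u_{2}\|^{2}=-\tfrac14b^{2}\Im I+O(K\mu^{4}/L)=-b^{2}\eta_{s}+O(K\mu^{4}/L).
\]
Also $|\eta\,\partial_{s}(b^{2}\lambda^{-4})|\lesssim K\mu G_{2}$. Hence
\[
\Big|\partial_{s}\Big(\frac12\|u_{2}\|^{2}+\frac{b^{2}\eta}{\lambda^{4}}\Big)\Big|\lesssim K\mu G_{2}.
\]
We have $b^{2}|\eta|\lambda^{-4}\lesssim G_{2}$ at all times, and $\|u_{2}(0)\|^{2}\lesssim G_{2}(0)$ by \eqref{eq:init}. So \eqref{eq:G} gives $\|u_{2}\|^{2}\lesssim KG_{2}$, which is the second claim.
\end{proof}

\subsection{The almost conserved quantity}

\begin{lem}[Almost conservation]\label{lem:p}
We have $|p_{s}|\lesssim K\mu L^{-3/2}\sim KL^{-3/2}L_{s}$.
\end{lem}

\begin{proof}
In the original variables, $p=\frac i2\int\varphi u_{1}$ with
\[
\varphi=\chi(r/R)\,\lambda^{-1}J(r/\lambda),\qquad R=\lambda B=\sqrt{\lambda L}.
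\]
Note that $R_{s}/R=\frac12(1-\frac1L)\lambda_{s}/\lambda$. Using $i\partial_{t}u_{1}=Vu_{1}+A_{u}^{*}u_{2}$ and rescaling, we get
\begin{equation}\label{eq:ps}
2\lambda e^{-i\gamma}p_{s}=-i\frac{\lambda_{s}}\lambda\int Zw_{1}+\int\chi_{B}JWw_{1}+\int A_{w}(\chi_{B}J)\,w_{2},
\end{equation}
where
\[
Z=\chi_{B}\Lambda J+\tfrac12\big(1-\tfrac1L\big)(y\partial_{y}\chi_{B})J.
\]
The key cancellation is
\[
\int\big(\chi_{B}\Lambda J+\tfrac12(y\partial_{y}\chi_{B})J\big)J=\frac12\int_{0}^{\infty}\partial_{y}(\chi_{B}y^{2}J^{2})\,dy=0.
\]
It shows that $\int ZJ=O(1/L)$. Since $\|yZ\|\lesssim B$, the first term of \eqref{eq:ps} is bounded by a constant times
\[
\mu\big(\mu L^{-1}+B\|\xi/y\|\big)\lesssim K\mu^{2}L^{-1/2}.
\]
By \eqref{eq:mod1}, the second term is bounded by a constant times
\[
|\eta|\,\|w_{1}\|_{\infty}\int QJ+\mu^{3/2}\|\chi_{B}J\|\|w_{1}\|\lesssim\mu^{2}L^{-1}.
\]
Finally $A_{w}(\chi_{B}J)=(\partial_{y}\chi_{B})J-\chi_{B}\alpha Q$ has norm $O(B^{-1}+\lambda^{3/4})=O(\mu^{1/2})$. So the third term is $O(K\mu^{2}L^{-1/2})$. Dividing by $\lambda=\mu L$ proves the lemma.
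\end{proof}

\subsection{Proofs of Propositions~\ref{prop:boot}--\ref{prop:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Fix $K$ so large that Lemma~\ref{lem:energy} gives both norm bounds in \eqref{eq:B1} with $K/2$ in place of $K$. The scale $\lambda$ decreases. By Lemma~\ref{lem:p} and \eqref{eq:init2},
\[
|p|=|p(0)|+O(KL(0)^{-1/2})=1+o(1).
\]
Suppose $\Texit<T$. Then $u$ is bounded on $[0,\Texit]$, so $\lambda$ has a positive limit. Since $w(1)\geq1$, the parameters extend continuously beyond $\Texit$. Every hypothesis other than $|\Theta|<2$ still holds strictly at $\Texit$. Hence $|\Theta(\Texit)|=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:out}]
By Lemma~\ref{lem:p}, \eqref{eq:mod1}, and \eqref{eq:beta},
\begin{align*}
\Theta_{s}=\frac{L_{s}}{L}\Theta+L\Big(\Im\frac{p_{s}}p-\gamma_{s}\Big)&=-L\eta+O(K\mu L^{-1/2})\\
&=b\,\big(\Theta+O(KL^{-1/2})\big).
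\end{align*}
The claim follows because $b>0$ and $KL^{-1/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In this proof, limits and $o(1)$ refer to $t\to T$.

\textbf{Step 1:} \emph{Finite-time blow-up.} By \eqref{eq:mod1},
\begin{equation}\label{eq:rate}
\frac{d}{dt}\big(\lambda(L+1)\big)=L\lambda_{t}=\frac1\mu\frac{\lambda_{s}}{\lambda}=-\frac b\mu+O(\mu^{1/2}).
\end{equation}
The right side is at most a negative constant, so $T<\infty$. Let $z=u-e^{i\gamma}Q_{\lambda}$. By \eqref{eq:cons} and \eqref{eq:bounds},
\begin{equation}\label{eq:z}
\|z\|_{H^{1}}+\|z\|_{\infty}\lesssim1.
\end{equation}
If the decreasing function $\lambda$ had a positive limit, $u$ would be bounded in $H^{1}$, contrary to (LWP). So $\lambda\to0$ and $L\to\infty$.

\textbf{Step 2:} \emph{Rate and phase.} As $L^{-3/2}$ is integrable at infinity, Lemma~\ref{lem:p} shows that $p$ converges. Write its limit as $\ell e^{i\gamma^{*}}$ with $\ell\in[\frac12,2]$. Since $|\arg(e^{-i\gamma}p)|<2/L\to0$, we get $e^{i\gamma}\to e^{i\gamma^{*}}$. Then $b/\mu\to\ell$ by \eqref{eq:pb}. Integrating \eqref{eq:rate} from $t$ to $T$ gives $\lambda L=(\ell+o(1))(T-t)$. Taking logarithms gives $L=(1+o(1))|\log(T-t)|$. Thus
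\[
\lambda(t)=(1+o(1))\lambda^{*}(t),\qquad\lambda^{*}(t)=\frac{\ell(T-t)}{|\log(T-t)|},
\]
and so $e^{i\gamma}Q_{\lambda}-e^{i\gamma^{*}}Q_{\lambda^{*}}\to0$ in $L^{2}$.

\textbf{Step 3:} \emph{The radiation.} Fix $r_{0}>0$. By \eqref{eq:conj} and $|V|\leq r^{-1}\|u\|\|u_{1}\|$,
\[
\|\partial_{t}u\|_{L^{2}(r\geq r_{0})}\lesssim\|u_{2}\|+r_{0}^{-1}\lesssim\lambda^{-1/2}+r_{0}^{-1}.
\]
This is integrable on $[0,T)$ by Step~2. So $u$, and hence $z$, converges in $L^{2}(r\geq r_{0})$. By \eqref{eq:z}, $\|z\|_{L^{2}(r\leq r_{0})}\lesssim r_{0}$ uniformly in $t$. Therefore $z$ converges in $L^{2}$ to some $u^{*}$, and $u^{*}\in H^{1}$ by \eqref{eq:z}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}[The solutions of \cite{KKO}]\label{rem:KKO}
This comparison is not used above. Let $u$ be trapped in the sense of \cite[Section 5.2]{KKO}, with parameters $(\lambda',\gamma',b',\eta')$. Its data are among those of this section, and $|\eta'|<b'/|\log b'|$ on $[0,T)$.

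Let $v$ be $u$ rescaled by $(\lambda',\gamma')$. The bounds in \cite[Lemmas 4.3 and 5.6]{KKO} give $v=Q+O(b')$ on $[0,2]$ and
\[
\int\langle y\rangle^{-3}\big|v_{1}+\tfrac i2(b'-i\eta')J\big|\lesssim(b')^{5/4}.
\]
As in the derivation of \eqref{eq:init}, it follows that $\bb=b'-i\eta'+O((b')^{5/4})$. By \eqref{eq:beta}, $|\Theta|\leq1+o(1)$ on $[0,\Texit)$. So $u$ is trapped in our sense by Proposition~\ref{prop:boot}. By Proposition~\ref{prop:sharp}, its rate is $(T-t)/|\log(T-t)|$.
\end{rem}

\end{document}
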